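# A short proof of the compactness theorem for special functions of bounded higher variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio and Ghiraldin proved a compactness theorem for Sobolev maps whose distributional Jacobian is the sum of an equi-integrable part and a part of bounded size. We give a short, elementary proof. Cutting off a test function near finitely many points shows that the absolutely continuous parts converge in the flat norm of slices, although they converge only weakly in $L^1$. The theorem then follows from Fatou's lemma.

## 1. Introduction

### Definitions and statement

Let $m\ge n\ge1$ and $k=m-n$. Let $\Omega\subset\mathbb R^m$ be open and of finite measure, and let $s,p\in[1,\infty]$ satisfy
$$\frac1s+\frac{n-1}{p}\le 1 .$$
Let $X$ be the space of maps $u\in L^s(\Omega;\mathbb R^n)$ with weak gradient $\nabla u\in L^p$. The *distributional Jacobian* of $u\in X$ is the $k$-current
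$$Ju(\omega)=(-1)^n\int_\Omega u^1\,du^2\wedge\dots\wedge du^n\wedge d\omega .$$
A field $\rho\in L^1(\Omega;\Lambda_k\mathbb R^m)$ defines the $k$-current $\rho\mathscr L^m:\omega\mapsto\int_\Omega\langle\rho,\omega\rangle$. Currents with $L^1$ densities and their boundaries are flat, so $Ju-\rho\mathscr L^m$ is flat.

Let $\pi:\mathbb R^m\to\mathbb R^k$ be an orthogonal projection and put $d\pi=d\pi^1\wedge\dots\wedge d\pi^k$. The *slices* $T^x=\langle T,\pi,x\rangle$ of a flat $k$-current $T$ are the distributions on $\Omega$ determined, for a.e. $x\in\mathbb R^k$, by
$$T\big((\psi\circ\pi)\,\varphi\,d\pi\big)=\int_{\mathbb R^k}\psi(x)\,T^x(\varphi)\,dx,\qquad \psi\in C_c^\infty(\mathbb R^k),\ \varphi\in C_c^\infty(\Omega).\tag{1}$$
If $k=0$, then $\mathbb R^0$ is a point of measure one and $T^x=T$. For Borel sets $B\subset\Omega$ put
$$\mu_{T,\pi}(B)=\int_{\mathbb R^k}\#(B\cap\operatorname{spt}T^x)\,dx .$$
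Let $\mu_T$ be the least measure that dominates $\mu_{T,\pi}$ for every $\pi$. The *size* of $T$ is $\mathbf S(T)=\mu_T(\Omega)$.

A map $u\in X$ belongs to $GSB_nV(\Omega)$ if
$$Ju=\rho_u\mathscr L^m+T_u\qquad\text{with }\rho_u\in L^1\text{ and }\mathbf S(T_u)<\infty .$$
The mass of $T_u$ may be infinite. The decomposition is unique, as we check in Section 2.

**Theorem** (Ambrosio–Ghiraldin [4, Section 4]). *Let $\Psi:[0,\infty)\to[0,\infty)$ be convex and increasing, with $\Psi(t)/t\to\infty$ as $t\to\infty$. Let $u_h\in GSB_nV(\Omega)$ and $u\in X$. Suppose that $u_h\to u$ in $L^s$, that $(\nabla u_h)$ is bounded in $L^p$, and that*
$$K:=\sup_h\Big(\int_\Omega\Psi(|\rho_{u_h}|)\,d\mathscr L^m+\mathbf S(T_{u_h})\Big)<\infty .$$
*Then $u\in GSB_nV(\Omega)$, $\rho_{u_h}\rightharpoonup\rho_u$ weakly in $L^1(\Omega;\Lambda_k\mathbb R^m)$, and*
$$\mu_{T_u}(A)\le\liminf_h\mu_{T_{u_h}}(A)\qquad\text{for every open }A\subset\Omega.\tag{2}$$
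*In particular, $\mathbf S(T_u)\le\liminf_h\mathbf S(T_{u_h})$.*

In [4] the gradients converge weakly in $L^p$, which implies the bound assumed here. The condition $\mathscr L^m(\Omega)<\infty$ is used tacitly there and cannot be dropped. Section 5 discusses this point and the choice of $X$.

### Previous work

The model is Ambrosio's compactness theorem in $SBV$ [2]. It has short proofs based on the chain rule [1, 3]. That route is blocked for $n\ge2$, because composing $u$ with a smooth map can create new singularities of the Jacobian [4].

Jerrard and Soner [11] introduced the space $B_nV$ of maps whose Jacobian has finite mass. De Lellis [8] proved a closure theorem for its special functions, assuming that the limit is already in $B_nV$. Ambrosio and Ghiraldin [4] removed the mass assumptions, using the notion of size from [5]. Theirs is the simplest earlier proof of the theorem known to me.

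The main difficulty, as they point out, is that weak convergence behaves badly under slicing. They first treat the case $m=n$. They then apply it on each slice, along a subsequence that depends on the slice and is selected by a penalized energy. To identify the weak limit of $\rho_{u_h}$, they repeat the argument for the affine perturbations $u_h+w$. That step uses:

- the identity $\mathrm{Det}=\det$ of Müller [12] and De Lellis–Ghiraldin [9], extended to $GSB_nV$;
- an expansion of $J(u+w)$ and the weak continuity of lower-order minors;
- a family of auxiliary convex integrands and a criterion from [2] for weak convergence in $L^1$.

### What is new

The new step is a cut-off inequality (Lemma 1), applied to the *difference of two terms* of the sequence. It shows that the weak convergence of $\rho_{u_h}$ does pass to slices. The limit is then identified by the uniqueness of the decomposition.

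None of the tools listed above is needed. There is no separate case $m=n$, and no subsequence depends on the slice. We use no structure, rectifiability or semicontinuity theorem for currents. Beyond basic measure theory and Sobolev calculus, we use only the Dunford–Pettis theorem and the weak lower semicontinuity of continuous seminorms.

The other two ingredients are known, and we prove them in full. Lemma 2 is a sliced form of a standard estimate for Jacobians; see [6] and [4, Section 2]. Counting points on slices and applying Fatou's lemma is the usual way to prove semicontinuity of size and related functionals; see [4, 5, 7].

## 2. Slices

Fix $\pi$. Choose orthonormal coordinates $(x,y)\in\mathbb R^k\times\mathbb R^n$ such that $\pi(x,y)=x$ and $dy\wedge dx$ is positive. Put $\Omega^x=\{y:(x,y)\in\Omega\}$. For $f\in L^1(\Omega)$, $u\in X$ and a.e. $x$, define distributions on $\Omega$ by
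$$f^x(\varphi)=\int_{\Omega^x}f\varphi\,dy,\qquad J^xu(\varphi)=-\int_{\Omega^x}u^1\det(\nabla_y\varphi,\nabla_yu^2,\dots,\nabla_yu^n)\,dy,$$
where the integrands are evaluated at $(x,y)$. Since $d(\psi(x)\varphi\,dx)=\psi(x)\,d_y\varphi\wedge dx$, Fubini's theorem and (1) give
$$(Ju-\rho\mathscr L^m)^x=J^xu-f^x,\qquad\text{where } f=\langle\rho,d\pi\rangle\text{ satisfies }|f|\le|\rho|.\tag{3}$$

*Uniqueness of the decomposition.* Suppose that $Ju-\rho\mathscr L^m$ and $Ju-\rho'\mathscr L^m$ both have finite size. By (3), for a.e. $x$ the measure $\langle\rho-\rho',d\pi\rangle^x$ has finite support. It has no atoms, so it vanishes. Thus $\langle\rho-\rho',d\pi\rangle=0$ a.e. for each coordinate projection $\pi$, and $\rho=\rho'$.

For a distribution $D$ on $\Omega$ we use the flat norm
$$\mathbf F(D)=\sup\{D(\varphi):\varphi\in C_c^\infty(\Omega),\ |\varphi|\le1,\ |\nabla\varphi|\le1\}.$$
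We call these test functions *admissible*. For open $A\subset\Omega$, the definition of support gives:

> $(*)$ $\ \#(A\cap\operatorname{spt}D)\ge j$ if and only if there are $\varphi_1,\dots,\varphi_j\in C_c^\infty(A)$ with disjoint supports such that $D(\varphi_i)\ne0$ for every $i$.

The slices in (3) are continuous in the $C^1$ norm of $\varphi$. Hence fixed countable families of test functions suffice both in $\mathbf F$ and in $(*)$. The functions of $x$ integrated below are therefore measurable.

## 3. Two estimates

**Lemma 1** (cut-off). *Let $f(x,\cdot)\in L^1(\Omega^x)$, and let $D$ be a distribution on $\Omega$ such that $\operatorname{spt}(D-f^x)$ has at most $N<\infty$ points. Then, for $0<r\le1$ and $t>0$,*
$$\mathbf F(f^x)\le\frac3r\,\mathbf F(D)+tN(2r)^n+\int_{\Omega^x}(|f|-t)^+\,dy .$$

*Proof.* Let $Z=\operatorname{spt}(D-f^x)$. Choose a smooth $\eta:\mathbb R^m\to[0,1]$ that vanishes near $Z$, equals $1$ at distance at least $r$ from $Z$, and satisfies $|\nabla\eta|\le2/r$. For instance, mollify $\min\{1,(\frac2r\operatorname{dist}(\cdot,Z)-\frac12)^+\}$ at a scale smaller than $r/4$. If $Z$ is empty, take $\eta=1$.

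Let $\varphi$ be admissible. Since $\eta\varphi$ vanishes near $Z$,
$$f^x(\varphi)=D(\eta\varphi)+\int_{\Omega^x}f\,(1-\eta)\,\varphi\,dy .$$
The first term is at most $\frac3r\mathbf F(D)$, because $\frac r3\eta\varphi$ is admissible. In the second term, the integrand vanishes outside $N$ balls of radius $r$ in $\mathbb R^n$, and is bounded by $t+(|f|-t)^+$. ∎

**Lemma 2.** *For $v,w\in X$,*
$$\int_{\mathbb R^k}\mathbf F(J^xv-J^xw)\,dx\le n\int_\Omega|v-w|\,(|\nabla v|+|\nabla w|)^{n-1}\,d\mathscr L^m .$$

*Proof.* For a.e. $x$, the restrictions of $v,w$ to $\Omega^x$ lie in $L^s$ and have weak gradients $\nabla_yv,\nabla_yw\in L^p$. Fix such an $x$ and an admissible $\varphi$. For $a\in L^s(\Omega^x;\mathbb R^n)$ with $\nabla a\in L^p$, put
$$I_i(a)=-\int_{\Omega^x}a^i\det(\nabla a^1,\dots,\nabla a^{i-1},\nabla_y\varphi,\nabla a^{i+1},\dots,\nabla a^n)\,dy .$$

We claim that $I_i(a)$ does not depend on $i$. If $a$ is smooth, Stokes' theorem gives
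$$\int_{\Omega^x}\det(\nabla a^1,\dots,\nabla_y(\varphi a^i),\dots,\nabla a^n)\,dy=0,$$
so $I_i(a)=\int\varphi\det\nabla a\,dy$ for every $i$. In general, mollify $a$. Along a subsequence, the mollified maps and their gradients converge a.e. on $\operatorname{spt}\varphi(x,\cdot)$, with majorants in $L^s$ and $L^p$ respectively. Hölder's inequality and dominated convergence prove the claim.

By multilinearity and the claim,
$$(J^xv-J^xw)(\varphi)=\sum_{i=1}^nI_i(w^1,\dots,w^{i-1},\,v^i-w^i,\,v^{i+1},\dots,v^n).$$
By Hadamard's inequality, each term is at most $\int_{\Omega^x}|v-w|(|\nabla v|+|\nabla w|)^{n-1}dy$. Take the supremum over $\varphi$ and integrate in $x$. ∎

## 4. Proof of the theorem

Write $\rho_h=\rho_{u_h}$ and $T_h=T_{u_h}$. Since $\Psi$ is superlinear,
$$\varepsilon(t):=\sup_h\int_\Omega(|\rho_h|-t)^+\,d\mathscr L^m\le K\sup_{\tau\ge t}\frac{\tau}{\Psi(\tau)}\longrightarrow0\qquad\text{as }t\to\infty .$$
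We also have $\mu_{T_h}(\Omega)\le K$. By the Dunford–Pettis theorem and weak* compactness of measures, every subsequence has a further subsequence along which
$$\rho_h\rightharpoonup\rho\ \text{ in }L^1,\qquad\mu_{T_h}\overset*\rightharpoonup\mu\ \text{ in duality with }C_c(\Omega).$$
We work along such a subsequence and put $T=Ju-\rho\mathscr L^m$. We shall show that $\mu_{T,\pi}\le\mu$ for every $\pi$.

**Step 1: the slices converge.** Fix $\pi$ and put $f_h=\langle\rho_h,d\pi\rangle$ and $f=\langle\rho,d\pi\rangle$. By Lemma 2 and Hölder's inequality,
$$\delta_h:=\int\mathbf F(J^xu_h-J^xu)\,dx\le C\|u_h-u\|_{L^s}\longrightarrow0 .$$
For $g\in L^1(\Omega)$ let
$$[g]=\int\mathbf F(g^x)\,dx .$$
This is a seminorm with $[g]\le\|g\|_{L^1}$, so it is weakly lower semicontinuous on $L^1(\Omega)$.

Take two indices $h,l$. By (3),
$$(J^xu_h-J^xu_l)-(f_h-f_l)^x=T_h^x-T_l^x .$$
The support of the right side has at most $N(x)=\#\operatorname{spt}T_h^x+\#\operatorname{spt}T_l^x$ points, and $\int N\,dx\le2K$. Moreover,
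$$(|f_h-f_l|-2t)^+\le(|\rho_h|-t)^++(|\rho_l|-t)^+ .$$
Apply Lemma 1 to $f_h-f_l$ and $D=J^xu_h-J^xu_l$, with $2t$ in place of $t$, and integrate in $x$:
$$[f_h-f_l]\le\frac3r(\delta_h+\delta_l)+4Kt(2r)^n+2\varepsilon(t).$$
Let $l\to\infty$. Since $f_l\rightharpoonup f$,
$$[f_h-f]\le\frac3r\,\delta_h+4Kt(2r)^n+2\varepsilon(t).$$
Now let $h\to\infty$, then $r\to0$, then $t\to\infty$. This gives $[f_h-f]\to0$. Hence, by (3),
$$\int\mathbf F(T_h^x-T^x)\,dx\le\delta_h+[f_h-f]\longrightarrow0.\tag{4}$$

**Step 2: counting points.** By (4), there is a subsequence $(h_j)$ such that $\mathbf F(T_{h_j}^x-T^x)\to0$ for a.e. $x$. For such $x$, if $T^x(\varphi)\neq0$, then $T^x_{h_j}(\varphi)\ne0$ for all large $j$. So $(*)$ gives, for every open $A\subset\Omega$,
$$\#(A\cap\operatorname{spt}T^x)\le\liminf_j\#(A\cap\operatorname{spt}T_{h_j}^x).$$
By Fatou's lemma,
$$\mu_{T,\pi}(A)\le\liminf_j\mu_{T_{h_j}}(A)\le K .$$
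If $\overline A$ is a compact subset of $\Omega$, weak* convergence bounds the middle term by $\mu(\overline A)$. Taking for $A$ the shrinking neighbourhoods of a compact set $E\subset\Omega$, we obtain $\mu_{T,\pi}(E)\le\mu(E)$. By inner regularity, $\mu_{T,\pi}\le\mu$.

**Conclusion.** Since $\pi$ was arbitrary, $\mu_T\le\mu$, and $T$ has finite size. Thus $u\in GSB_nV(\Omega)$, and uniqueness of the decomposition gives $\rho=\rho_u$ and $T=T_u$. The weak limit does not depend on the subsequence, so the whole sequence $(\rho_h)$ converges weakly to $\rho_u$.

Finally, given an open $A\subset\Omega$, start from a subsequence along which $\mu_{T_h}(A)$ tends to its lower limit. Then
$$\mu_{T_u}(A)\le\mu(A)\le\liminf_h\mu_{T_h}(A),$$
which is (2). ∎

## 5. Remarks on the hypotheses

**Domains of infinite measure.** The statement is false for $\Omega=\mathbb R^m$. Take $s=p=2n$, $\Psi(t)=t^2$, and $v\in C_c^\infty(B_{1/2};\mathbb R^n)$ with $Jv\neq0$. The maps
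$$u_h=\sum_{j=1}^h j^{-1/n}\,v(\cdot-je_1)$$
converge in $W^{1,2n}$ and have $T_{u_h}=0$. Their densities $\rho_{u_h}=\sum_{j\le h}j^{-1}\rho_v(\cdot-je_1)$ are bounded in $L^2$ but unbounded in $L^1$, so they do not converge weakly in $L^1$.

For an arbitrary open $\Omega$, the theorem applies on each $\Omega\cap B_R$, and the resulting decompositions agree by uniqueness. This gives weak convergence in $L^1_{\mathrm{loc}}$. Letting $R\to\infty$ gives (2) on all of $\Omega$.

**The space $X$.** In [4] all maps are taken in $W^{1,p}\cap L^s\subset X$. The proof does not use the $p$-integrability of the maps themselves, so it holds verbatim in that class. The limit $u$ lies in $L^p$ automatically if $s\ge p$, or if $\Omega$ is a bounded Lipschitz domain. For $n=1$ no gradient of $u$ appears in the proof, and convergence $u_h\to u$ in $L^1$ is enough. This covers the space $GSB_1V$ of [4] as well.

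**General flat currents.** The Jacobian structure was used only to write the slices explicitly and to show that $\delta_h\to0$. Every flat $k$-current $Q$ satisfies $\int\mathbf F(\langle Q,\pi,x\rangle)\,dx\le\mathbf F(Q)$, where $\mathbf F(Q)$ is its flat norm [10, 4.3.1]. Hence the same proof applies to any sequence of flat currents $\rho_h\mathscr L^m+T_h$ that converges in the flat norm, provided $\int\Psi(|\rho_h|)+\mathbf S(T_h)$ is bounded.
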